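\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Direct Proof of Riesz Potential Estimates\\
for Mixed Local and Nonlocal Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the pointwise estimate of Ma, Xiong and Zhang, which bounds
weak solutions of mixed local and nonlocal parabolic equations by a caloric Riesz
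potential of the measure datum. The equation is tested once, with a bounded function
of the solution. The resulting gain of integrability leads to a linear recursion for
truncation levels, in the manner of Kilpel\"ainen and Mal\'y. No regularity theory
for the homogeneous equation and no comparison problem is used. The same energy
inequality also yields the oscillation estimate of those authors. The vector field
need not be monotone, and the kernel need not be bounded from below.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the measure data problem
\begin{equation}\label{eq}
\partial_t u-\operatorname{div}\mathcal A(t,x,Du)+\mathcal Lu=\mu
\quad\text{in }\Omega_T=I\times\Omega,
\end{equation}
where $I=(0,T)$, $\Omega\subset\R^d$ is a bounded domain, $d\ge2$, and $\mu$ is a
finite signed Radon measure on $\R^{d+1}$. We fix $\Lambda\ge1$ and $s\in(0,1)$. The
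Carath\'eodory vector field $\mathcal A$ satisfies
\begin{equation}\label{A}
|\mathcal A(t,x,\xi)|\le\Lambda|\xi|,\qquad
\mathcal A(t,x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^2,
\end{equation}
and $\mathcal L$ is the nonlocal operator associated, through the form in
Definition~\ref{def:sol}, with a measurable kernel such that
\begin{equation}\label{K}
0\le K(t,x,y)\le\Lambda|x-y|^{-d-2s}.
\end{equation}
The model case is $\partial_tu-\Delta u+(-\Delta)^su=\mu$. For the regularity theory
of such equations with $\mu=0$, see \cite{FSZ,GK}.

Potential bounds for elliptic equations that have no representation formula go back
to Kilpel\"ainen and Mal\'y \cite{KM}. Kuusi, Mingione and Sire \cite{KMS} obtained
their nonlocal counterparts. For local parabolic equations, such bounds are due to
Duzaar and Mingione \cite{DM} in the case of linear growth, and to Liskevich, Skrypnik
and Sobol \cite{LSS1,LSS2} in the degenerate case. Nguyen, Nowak, Sire and Weidner
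\cite{NNSW} treated nonlocal parabolic equations, building on the work of Kassmann and
Weidner \cite{KW} on tails that are unbounded in time.

The mixed equation \eqref{eq} was treated by Ma, Xiong and Zhang \cite{MXZ}, whose
proof is the only earlier one known to us. As in \cite{NNSW}, they first prove local
boundedness and H\"older continuity for the homogeneous equation, by two De Giorgi
iterations and a chain of growth lemmas. They then compare $u$ with the solution of a
homogeneous Cauchy--Dirichlet problem and iterate an excess decay estimate. Our purpose
is to prove their potential estimates directly. We begin with the definitions.

\begin{definition}\label{def:sol}
Let $\mathcal L^1_{2s}(\R^d)=L^1\big(\R^d,(1+|y|^{d+2s})^{-1}\dd y\big)$. A function
\[
u\in L^2_{\rm loc}(I;W^{1,2}_{\rm loc}(\Omega))\cap
L^2_{\rm loc}(I;\mathcal L^1_{2s}(\R^d))
\]
is a local weak solution to \eqref{eq} if
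\begin{equation}\label{weak}
-\int_{\Omega_T}u\,\partial_t\varphi\dd x\dd t+\int_I\mathcal E_t(u,\varphi)\dd t
=\int_{\Omega_T}\varphi\dd\mu
\qquad\text{for all }\varphi\in C_c^\infty(\Omega_T),
\end{equation}
where, with all functions evaluated at time $t$,
\[
\mathcal E_t(u,\varphi)=\int_\Omega\mathcal A(t,x,Du)\cdot D\varphi\dd x
+\int_{\R^d}\!\int_{\R^d}(u(x)-u(y))(\varphi(x)-\varphi(y))K(t,x,y)\dd x\dd y .
\]
\end{definition}

The hypotheses of \cite{MXZ} imply \eqref{A} and \eqref{K}, and every local weak
solution in the sense of that paper satisfies Definition~\ref{def:sol}. For
$z_0=(t_0,x_0)$ we write $I_r^\ominus(t_0)=(t_0-r^2,t_0)$ and
$Q_r(z_0)=I_r^\ominus(t_0)\times B_r(x_0)$. We call $z_0$ a Lebesgue point if
$\fint_{Q_r(z_0)}|u-u(z_0)|\to0$ as $r\to0$. By the differentiation theorem for
parabolic cylinders, almost every point of $\Omega_T$ is a Lebesgue point.

\begin{definition}
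The caloric Riesz potential of order $\alpha$ and the nonlocal tail are
\[
\mathcal I^\mu_\alpha(z_0;R)=\int_0^R\frac{|\mu|(Q_\rho(z_0))}{\rho^{d+2-\alpha}}
\frac{\dd\rho}{\rho},\qquad
\Tail(v;x_0,r)=r^2\int_{\R^d\setminus B_r(x_0)}\frac{|v(y)|}{|y-x_0|^{d+2s}}\dd y .
\]
For a given $q\in(1,2]$ we abbreviate
\[
N(v;z_0,r)=\Big(\fint_{Q_r(z_0)}|v|^q\dd x\dd t\Big)^{1/q}
+\Big(\fint_{I_r^\ominus(t_0)}\Tail(v(t);x_0,r)^q\dd t\Big)^{1/q}.
\]
\end{definition}

The main result is the pointwise estimate of \cite[Theorem 1.3]{MXZ}.

\begin{theorem}\label{thm:PE}
Assume \eqref{A} and \eqref{K}, let $u$ be a local weak solution to \eqref{eq}, and
let $q\in(1,2]$. There is $C=C(d,s,\Lambda,q)$ such that
\begin{equation}\label{PE}
|u(z_0)|\le C\big[N(u;z_0,R)+\mathcal I_2^\mu(z_0;2R)\big]
\end{equation}
for every Lebesgue point $z_0$ and every $R\in(0,1]$ with $Q_{2R}(z_0)\Subset\Omega_T$.
\end{theorem}

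The excess used in \cite{MXZ} measures the distance from $u$ to a constant, and its
decay rests on H\"older regularity. We measure instead the distance from $u$ to a
half-line $(-\infty,l]$, by the quantity $N((u-l)_+;z_0,r)$. This can be halved by
raising $l$ and shrinking $r$. Near $x_0$ the reason is Chebyshev's inequality
together with a small gain of integrability. Far from $x_0$ it is the scaling of the
tail. The increments of $l$ then add up to the right side of \eqref{PE}.

Raising the level along shrinking sets is the idea of Kilpel\"ainen and Mal\'y
\cite{KM}. Its parabolic version in \cite{LSS1,LSS2}, for local equations, is the
earlier argument closest to ours. In \cite{LSS1} the levels are defined implicitly,
by a functional that includes a supremum in time. Here the conditions \eqref{A} and
\eqref{K} are invariant under multiplication of $u$ by a constant, so the levels can
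be given explicitly, and the tail is carried inside the one quantity that is iterated.
The gain of integrability by bounded test functions is in the spirit of Boccardo and
Gallou\"et \cite{BG}. The nonlocal term is handled by a discrete Picone-type
inequality (compare \cite{BF}). The scaling of the $L^q$ tail is also exploited in
\cite{NNSW,MXZ}.

With a logarithmic test function, as in the work of Moser \cite{Mo} and Kruzhkov
\cite{Kr}, the same energy inequality gives the oscillation estimate of
\cite[Theorem 1.5]{MXZ}.

\begin{theorem}\label{thm:OPE}
Under the assumptions of Theorem~\ref{thm:PE} there are $\gamma_0\in(0,1)$ and $C$,
depending only on $d,s,\Lambda,q$, with the following property. Let $R\in(0,1]$,
$Q_{2R}(z_0)\Subset\Omega_T$ and $\gamma\in[0,\gamma_0]$. If $z=(t,x)$ and
$z'=(\tau,y)$ are Lebesgue points in $Q_{R/8}(z_0)$, then
\begin{equation}\label{OPE}
|u(z)-u(z')|\le C\big[R^{-\gamma}N(u;z_0,R)+\mathcal I^\mu_{2-\gamma}(z;R)
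+\mathcal I^\mu_{2-\gamma}(z';R)\big]\big(|t-\tau|^{1/2}+|x-y|\big)^\gamma .
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{MXZ}, $\gamma_0$ is a small exponent produced by the proof; we do not
compare the two values. For $\mu=0$, \eqref{OPE} is a H\"older estimate with an $L^q$
tail. The intermediate result \cite[Theorem 1.4]{MXZ} has the $L^1$ average of the
solution where \eqref{OPE} has the $L^q$ average. That version is neither used nor
reproved here.
\end{remark}

Section~\ref{sec:pre} contains the energy inequality, and Section~\ref{sec:decay} the
decay of the one-sided excess. Theorem~\ref{thm:PE} follows in
Section~\ref{sec:point}. Section~\ref{sec:osc} is needed only for
Theorem~\ref{thm:OPE}. Apart from basic real analysis, we use only the Sobolev and
Poincar\'e inequalities.

\section{Preliminaries}\label{sec:pre}

\subsection{Auxiliary facts}

By H\"older's inequality $N$ is nondecreasing in $q$. Replacing $q$ by
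$\min\{q,1+\frac1{2d}\}$, we may therefore assume from now on that
\[
1<q<p:=1+\frac1d .
\]
Constants $C$ depend only on $d,s,\Lambda,q$, unless a further dependence is shown.
In all lemmas $u$ is a local weak solution, $r\in(0,1]$ and $Q_r(z_0)\Subset\Omega_T$.
We omit the centre $z_0$ when it is fixed, and put
\[
m(r)=m(z_0,r)=r^{-d}|\mu|(Q_r(z_0)).
\]
Since $m(r)\le2^dm(\rho)$ for $r<\rho<2r$, we have
\begin{equation}\label{m}
m(r)\le C\int_r^{2r}m(\rho)\frac{\dd\rho}\rho .
\end{equation}

The quantity $N(v;z_0,r)$ is a seminorm in $v$ and is monotone in $|v|$. Moreover,
\begin{equation}\label{N}
N(v;z,\rho)\le C(\kappa)\,N(v;z_0,r)\qquad
\text{if }Q_\rho(z)\subset Q_r(z_0)\text{ and }\rho\ge\kappa r .
\end{equation}
Indeed, let $z=(t,x)$. For $y\notin B_\rho(x)$ we have
$|y-x_0|\le(1+\kappa^{-1})|y-x|$. Hence, at each time,
\[
\Tail(v;x,\rho)\le\rho^{2-2s-d}\int_{B_r(x_0)}|v|\dd y+C(\kappa)\Tail(v;x_0,r),
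\]
and \eqref{N} follows from $\rho^{2-2s}\le1$ and H\"older's inequality.

Finally, for $l\in\R$ and $A\ne0$, the function $(u-l)/A$ solves an equation of the
form \eqref{eq} with datum $\mu/A$ and vector field $A^{-1}\mathcal A(t,x,A\xi)$,
which again satisfies \eqref{A}. So we may subtract constants from $u$, change its
sign, and normalize it.

\subsection{Caccioppoli inequality}

Let $c_q=q/(q-1)$. A nondecreasing, Lipschitz, piecewise $C^1$ function
$g:\R\to[0,c_q]$ is called \emph{admissible} if it vanishes near $-\infty$ and
\begin{equation}\label{g}
a_-\,g(a)\le1,\qquad g(a)^2\le c_q^2(1+a_+)^q\,g'(a),
\end{equation}
the latter wherever $g'$ exists. Here $a_\pm=\max\{\pm a,0\}$. The only example
needed for Theorem~\ref{thm:PE} is
\[
g_0(a)=\frac{1-(1+a_+)^{1-q}}{q-1}.
\]

\begin{lemma}\label{lem:energy}
Suppose that $N(u_+;r)+m(r)\le1$. Let $g$ be admissible,
$G(a)=\int_{-\infty}^ag$ and $W=G(u)$. Let $\eta\in C_c^\infty(B_{3r/4};[0,1])$ with
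$|D\eta|\le8/r$. Then for all $t_1<t_2$ in a subset of $I_r^\ominus$ of full measure,
and all $\lambda\ge1$,
\begin{equation}\label{energy}
\int\eta^2W(t_2)\dd x+\frac\lambda r\int_{t_1}^{t_2}\!\!\int\eta^2|DW|\dd x\dd t
\le\int\eta^2W(t_1)\dd x+C\lambda^2r^d .
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\eta^2g(u)$ and $U=(1+u_+)^q$. Testing the equation with $\psi$ gives
\begin{equation}\label{test}
\int\eta^2W(t_2)\dd x-\int\eta^2W(t_1)\dd x+\int_{t_1}^{t_2}\mathcal E_t(u,\psi)\dd t
\le c_q|\mu|(Q_r).
\end{equation}
To justify this, let $\chi\in C_c^\infty(I_r^\ominus;[0,1])$, and let a subscript
$\varepsilon$ denote space-time convolution with an even standard mollifier. Take
$\varphi=(\chi\eta^2g(u_\varepsilon))_\varepsilon$ in \eqref{weak}. The right side is
at most $c_q|\mu|(Q_r)$, and the first term equals
$-\iint\chi'\eta^2G(u_\varepsilon)$, which tends to $-\iint\chi'\eta^2W$. Also
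$\varphi\to\chi\psi$ weakly in $L^2(I_r^\ominus;W_0^{1,2}(B_{7r/8}))$. The functional
$\varphi\mapsto\int\mathcal E_t(u,\varphi)\dd t$ is bounded on this space, because
$W^{1,2}(B_r)\subset W^{s,2}(B_r)$ and the tail of $u$ is square integrable in time.
So we may let $\varepsilon\to0$. Letting $\chi\to\mathbf 1_{(t_1,t_2)}$ then gives
\eqref{test} at Lebesgue points $t_1,t_2$ of $t\mapsto\int\eta^2W(t)\dd x$.

\emph{The local term.} We have $|DW|=g(u)|Du|$. By \eqref{A}, \eqref{g} and Young's
inequality, in $Q_r$,
\begin{equation}\label{local}
\mathcal A(t,x,Du)\cdot D\psi
\ge\frac{\eta^2|DW|^2}{\Lambda c_q^2\,U}-\frac{16\Lambda}r\,\eta|DW|
\ge\frac\lambda r\,\eta^2|DW|-C\frac{\lambda^2}{r^2}\,U .
\end{equation}

\emph{The nonlocal term.} Fix $t$ and let $P=(u(x)-u(y))(\psi(x)-\psi(y))$. As $P$
and the upper bound in \eqref{K} are symmetric in $x,y$, it suffices to consider pairs
with $a:=u(x)>b:=u(y)$. We claim that
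\begin{equation}\label{P}
-P\le
\begin{cases}
c_q^2\,U(x)\,(\eta(x)-\eta(y))^2,&x\in B_r,\\[2pt]
c_q\,(1+u_+(x))\,\eta(y)^2,&x\notin B_r .
\end{cases}
\end{equation}
If $x\notin B_r$, then $-P=(a-b)g(b)\eta(y)^2\le(a_++b_-)g(b)\eta(y)^2$, and
\eqref{g} gives the claim. Let $x\in B_r$. If $g(b)=0$, then $P\ge0$. Otherwise, by
\eqref{g},
\[
\omega:=\frac1{g(b)}-\frac1{g(a)}=\int_b^a\frac{g'}{g^2}\ge\frac{a-b}{c_q^2\,U(x)}>0 .
\]
The Cauchy--Schwarz inequality gives
\[
\eta(y)^2\le\Big(\frac1{g(a)}+\omega\Big)
\Big(g(a)\eta(x)^2+\frac{(\eta(y)-\eta(x))^2}\omega\Big).
\]
The first factor is $1/g(b)$, so $\psi(y)-\psi(x)\le(\eta(x)-\eta(y))^2/\omega$.
Multiplying by $a-b$ proves \eqref{P}.

Now $\int(\eta(x)-\eta(y))^2|x-y|^{-d-2s}\dd y\le Cr^{-2s}$ for every $x$, and
$|x-y|\ge|x-x_0|/4$ when $x\notin B_r$ and $\eta(y)\ne0$. Using \eqref{P}, then
$r\le1$ and $U\ge1$, we find
\begin{align}
-\iint PK\dd x\dd y
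&\le Cr^{-2s}\int_{B_r}U\dd x
+Cr^d\int_{\R^d\setminus B_r}\frac{1+u_+(x)}{|x-x_0|^{d+2s}}\dd x\notag\\
&\le Cr^{-2}\int_{B_r}U\dd x+Cr^{d-2}\Tail(u_+(t);x_0,r).\label{nonlocal}
\end{align}
Insert \eqref{local} and \eqref{nonlocal} in \eqref{test}. By hypothesis, each of
$r^{-2}\int_{Q_r}U$, $r^{d-2}\int_{I_r^\ominus}\Tail(u_+(t);x_0,r)\dd t$ and
$|\mu|(Q_r)$ is at most $Cr^d$. This gives \eqref{energy}.
\end{proof}

\section{One-sided excess decay}\label{sec:decay}

The energy inequality improves the integrability of $u_+$ from $q$ to $p$.

\begin{lemma}\label{lem:gain}
If $N(u_+;r)+m(r)\le1$, then $\displaystyle\fint_{Q_{r/2}}u_+^p\dd x\dd t\le C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:energy} with $g=g_0$, $\lambda=1$ and $\eta=1$ on $B_{r/2}$.
Here $0\le W\le c_qu_+$ and $u_+\le1+W/g_0(1)$. In particular $\fint_{Q_r}W\le C$, so
we can choose $t_1<t_0-r^2/4$ with $\int_{B_r}W(t_1)\dd x\le Cr^d$. The function
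$f=\eta^2W$ satisfies $|Df|\le\eta^2|DW|+16W/r$, and \eqref{energy} yields
\[
\esssup_{t\in I^\ominus_{r/2}}\int f(t)\dd x\le Cr^d,\qquad
\int_{I^\ominus_{r/2}}\!\int|Df|\dd x\dd t\le Cr^{d+1}.
\]
By the inequalities of H\"older and Sobolev, for almost every $t\in I^\ominus_{r/2}$,
\[
\int f^{1+1/d}\dd x\le\|f\|_{L^1}^{1/d}\,\|f\|_{L^{d/(d-1)}}\le Cr\int|Df|\dd x .
\]
Integration in time gives $\int_{Q_{r/2}}W^p\le Cr^{d+2}$, and the lemma follows.
\end{proof}

This gain is enough to reduce the excess by any prescribed factor.

\begin{lemma}\label{lem:decay}
For each $\varepsilon\in(0,1)$ there are $\sigma\in(0,\frac12]$ and $k\ge1$,
depending only on $d,s,\Lambda,q,\varepsilon$, such that
\[
N(u_+;r)+m(r)\le A\quad\Longrightarrow\quad N\big((u-kA)_+;\sigma r\big)\le\varepsilon A .
\]
\end{lemma}

\begin{proof}
If $A=0$, then $u\le0$ almost everywhere in $I_r^\ominus\times\R^d$ and there is
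nothing to prove. So we may assume $A=1$. We have $(u-k)_+\le v_1+v_2$, where
\[
v_1=(u-k)_+\mathbf 1_{B_{r/2}},\qquad v_2=u_+\mathbf 1_{\R^d\setminus B_{r/2}} .
\]
Since $(u-k)_+^q\le k^{q-p}u_+^p$, \eqref{N} and Lemma~\ref{lem:gain} give
\[
N(v_1;\sigma r)\le C(\sigma)N(v_1;r/2)
=C(\sigma)\Big(\fint_{Q_{r/2}}(u-k)_+^q\Big)^{1/q}\le C(\sigma)\,k^{1-p/q}.
\]
The function $v_2$ vanishes in $Q_{\sigma r}$, and
$\Tail(v_2(t);x_0,\sigma r)=(2\sigma)^2\Tail(u_+(t);x_0,r/2)$. Enlarging the time
interval from $I^\ominus_{\sigma r}$ to $I^\ominus_{r/2}$ costs a factor
$(2\sigma)^{-2/q}$. Thus, by \eqref{N},
\[
N(v_2;\sigma r)\le(2\sigma)^{2-2/q}N(u_+;r/2)\le C\sigma^{2-2/q}.
\]
As $1<q<p$, both bounds are at most $\varepsilon/2$ if we first take $\sigma$ small
and then $k$ large.
\end{proof}

\section{Riesz potential estimates}

\subsection{Pointwise estimate}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{thm:PE}]
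Take $\sigma$ and $k$ from Lemma~\ref{lem:decay} with $\varepsilon=\frac12$. Set
$r_j=\sigma^jR$, $l_0=0$, and
\[
A_j=N\big((u-l_j)_+;r_j\big)+m(r_j),\qquad l_{j+1}=l_j+kA_j .
\]
Lemma~\ref{lem:decay}, applied to $u-l_j$, says that
\[
A_{j+1}\le\tfrac12A_j+m(r_{j+1}).
\]
We sum this recursion and use \eqref{m}. The intervals $(r_j,2r_j)$ are disjoint, so
\[
\sum_{j\ge0}A_j\le2N(u_+;R)+2\sum_{j\ge0}m(r_j)
\le2N(u_+;R)+C\,\mathcal I_2^\mu(z_0;2R).
\]
On the other hand $\fint_{Q_{r_j}}u\le l_j+A_j\le k\sum_{i\ge0}A_i$ for every $j$.
Since $z_0$ is a Lebesgue point, letting $j\to\infty$ gives
\[
u(z_0)\le C\big[N(u_+;R)+\mathcal I_2^\mu(z_0;2R)\big].
\]
The same bound for $-u$ completes the proof.
\end{proof}

\subsection{Oscillation estimate}\label{sec:osc}

To control oscillations we must also be able to lower a level. The next lemma provides
this. Write $Q_r^-=(t_0-r^2/2,\,t_0-r^2/4)\times B_{r/2}$.

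\begin{lemma}\label{lem:log}
For each $M\ge2$ there is $L=L(d,s,\Lambda,q,M)\ge M$ with the following property. If
$N(u_+;r)+m(r)\le1$ and $u\le-L$ on at least half of $Q_r^-$, then
\[
|\{u>-M\}\cap Q_{r/4}|\le M^{-q}|Q_{r/4}| .
\]
\end{lemma}

\begin{proof}
Let $L\ge M$ and $H=\log(1+L)\ge1$. The function
\[
g(a)=g_0(a)+\Big(\frac1{1+a_-}-\frac1{1+L}\Big)_+
\]
is admissible: it vanishes for $a\le-L$, it satisfies $g^2\le(1+a_-)^{-2}=g'$ on
$(-L,0)$, and $g'=(1+a)^{-q}$ for $a>0$. For $W=G(u)$, integration gives
$0\le W\le H+c_qu_+$ and
\begin{equation}\label{W}
W=0\ \text{ on }\{u\le-L\},\qquad W\ge H-\log(1+M)-1\ \text{ on }\{u>-M\}.
\end{equation}

Choose $t_1<t_0-r^2/2$ with $\int_{B_r}W(t_1)\dd x\le CHr^d$. Then \eqref{energy},
with $\lambda=\sqrt H$ and $\eta=1$ on $B_{r/2}$, gives
\[
\int_{Q_r^-}|DW|\dd x\dd t\le C\sqrt H\,r^{d+1}.
\]
Let $S$ be the set of $t\in(t_0-r^2/2,\,t_0-r^2/4)$ for which $W(t)$ vanishes on at
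least a quarter of $B_{r/2}$. By hypothesis $|S|\ge r^2/16$. For almost every $t\in S$,
Poincar\'e's inequality gives $\int_{B_{r/2}}W(t)\le Cr\int_{B_{r/2}}|DW(t)|$. Hence
$\int_{B_{r/2}}W(t_1')\le C\sqrt H\,r^d$ for a set of times $t_1'\in S$ of positive
measure.

Apply \eqref{energy} again, starting from such a time, with $\lambda=1$ and with
$\eta$ supported in $B_{r/2}$ and equal to $1$ on $B_{r/4}$. We obtain
$\fint_{Q_{r/4}}W\le C\sqrt H$. By \eqref{W}, for large $L$,
\[
\frac{|\{u>-M\}\cap Q_{r/4}|}{|Q_{r/4}|}\le\frac{C\sqrt H}{H-\log(1+M)-1},
\]
and the right side tends to $0$ as $L\to\infty$.
\end{proof}

Combining this with Lemma~\ref{lem:decay}, we can shorten an interval that contains
the values of $u$ up to a small excess.

\begin{lemma}\label{lem:shrink}
There are $L\ge2$, $\beta\in(0,\frac18]$ and $r_*\in(0,\frac12]$, depending only on
$d,s,\Lambda,q$, with the following property. If $r\le r_*$, $l\in\R$, $A>0$ and
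\[
N\big((|u-l|-LA)_+;r\big)+m(r)\le A,
\]
then $N\big((|u-l'|-(L-1)A)_+;\beta r\big)\le A/4$ for some $l'\in\R$.
\end{lemma}

\begin{proof}
We may assume that $l=0$, $A=1$ and, after a change of sign, that $u\le0$ on at least
half of $Q_r^-$. Let $M\ge2$ be fixed below, take $L$ from Lemma~\ref{lem:log}, and
choose $r_*\le\frac12$ with $Mr_*^{2-2s}\le1$. Put
\[
w_1=u-L+M,\qquad w_2=-u-L .
\]
Lemma~\ref{lem:log}, applied to $u-L$, gives
$N(M\mathbf 1_{\{w_1>0\}};r/4)\le1+CMr^{2-2s}\le C$. Since
$(w_1)_+\le(u-L)_++M\mathbf 1_{\{w_1>0\}}$, it follows from \eqref{N} that
\[
N\big((w_i)_+;r/4\big)+m(r/4)\le C_1\qquad(i=1,2),
\]
where $C_1\ge1$ does not depend on $M$ or $L$. Take $\sigma$ and $k$ from
Lemma~\ref{lem:decay} with $\varepsilon=1/(8C_1)$, and let $\beta=\sigma/4$. Then
$N((w_i-kC_1)_+;\beta r)\le\frac18$ for $i=1,2$. Now fix $M=2kC_1+2$ and
$l'=-kC_1-1$. With these values
\[
\big(|u-l'|-(L-1)\big)_+=(w_1-kC_1)_++(w_2-kC_1)_+ ,
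\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OPE}]
Take $L,\beta,r_*$ from Lemma~\ref{lem:shrink} and define $\gamma_0\in(0,1)$ by
$\beta^{\gamma_0}=1-1/L$. Then
\begin{equation}\label{beta}
\beta^\gamma\ge1-1/L\ge1/2\qquad\text{for }0\le\gamma\le\gamma_0 .
\end{equation}
Let $\Theta$ be the square bracket in \eqref{OPE} and $\delta=|t-\tau|^{1/2}+|x-y|$.
We may assume that $0<\Theta<\infty$, $\delta>0$ and $\tau\le t$.

For $\zeta\in\{z,z'\}$ we have $Q_{R/2}(\zeta)\subset Q_R(z_0)$ and
$Q_R(\zeta)\subset Q_{2R}(z_0)$. For $\rho\le R/2$, \eqref{m} gives
\begin{equation}\label{morrey}
m(\zeta,\rho)\le C\,\mathcal I_2^\mu(\zeta;2\rho)
\le C\rho^\gamma\,\mathcal I^\mu_{2-\gamma}(\zeta;R)\le C\Theta\rho^\gamma .
\end{equation}
Theorem~\ref{thm:PE}, applied to $u-l$ at $z$ and at $z'$, therefore shows that
\begin{equation}\label{two}
|u(z)-u(z')|\le C\big[N(u-l;z,\rho)+N(u-l;z',\rho)+\Theta\rho^\gamma\big]
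\qquad(l\in\R,\ 0<\rho\le R/2).
\end{equation}

Set $r_j=\beta^jr_*R$. If $2\delta>r_0$, then \eqref{two} with $l=0$ and $\rho=R/2$,
together with \eqref{N}, bounds $|u(z)-u(z')|$ by
$C\Theta R^\gamma\le C\Theta\delta^\gamma$.

Suppose that $2\delta\le r_0$. Put $A_j=C_2\Theta r_j^\gamma$. By \eqref{N} and
\eqref{morrey} we can choose $C_2=C_2(d,s,\Lambda,q)$ so that $N(u;z,r_0)\le A_0/2$
and $m(z,r_j)\le A_j/2$ for all $j$. We claim that there are numbers $l_j$ with
\[
N\big((|u-l_j|-LA_j)_+;z,r_j\big)\le A_j/2 .
\]
For $j=0$ take $l_0=0$. Lemma~\ref{lem:shrink} gives the step from $j$ to $j+1$,
because $(L-1)A_j\le LA_{j+1}$ and $A_j/4\le A_{j+1}/2$ by \eqref{beta}. Since
$N(1;z,r_j)\le C$, the claim implies $N(u-l_j;z,r_j)\le C\Theta r_j^\gamma$.

Finally, choose $j$ with $r_{j+1}<2\delta\le r_j$. As $\tau\le t$, both $Q_\delta(z)$
and $Q_\delta(z')$ lie in $Q_{r_j}(z)$. Using \eqref{two} with $l=l_j$ and
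$\rho=\delta$, and then \eqref{N}, we conclude that
$|u(z)-u(z')|\le C\Theta r_j^\gamma\le C\Theta\delta^\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic
equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BF} L. Brasco and G. Franzina, Convexity properties of Dirichlet integrals
and Picone-type inequalities, \emph{Kodai Math. J.} 37 (2014), 769--799.

\bibitem{DM} F. Duzaar and G. Mingione, Gradient estimates via non-linear potentials,
\emph{Amer. J. Math.} 133 (2011), 1093--1149.

\bibitem{FSZ} Y. Fang, B. Shang and C. Zhang, Regularity theory for mixed local and
nonlocal parabolic $p$-Laplace equations, arXiv:2107.09825.

\bibitem{GK} P. Garain and J. Kinnunen, On the regularity theory for mixed local and
nonlocal quasilinear parabolic equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}
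25 (2024); arXiv:2108.02986.

\bibitem{KW} M. Kassmann and M. Weidner, The parabolic Harnack inequality for
nonlocal equations, arXiv:2303.05975.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates
for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{Kr} S. N. Kruzhkov, A priori estimates and some properties of solutions of
elliptic and parabolic equations, \emph{Mat. Sb.} 65 (1964), 522--570.

\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, Nonlocal equations with measure data,
\emph{Comm. Math. Phys.} 337 (2015), 1317--1368.

\bibitem{LSS1} V. Liskevich, I. I. Skrypnik and Z. Sobol, Potential estimates for
quasi-linear parabolic equations, arXiv:1004.3045.

\bibitem{LSS2} V. Liskevich, I. I. Skrypnik and Z. Sobol, Estimates of solutions for
the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials,
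arXiv:1205.1445.

\bibitem{MXZ} L. Ma, Q. Xiong and Z. Zhang, Pointwise and oscillation estimates via
Riesz potentials for mixed local and nonlocal parabolic equations, arXiv:2407.07600.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations,
\emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{NNSW} Q.-H. Nguyen, S. Nowak, Y. Sire and M. Weidner, Potential theory for
nonlocal drift-diffusion equations, arXiv:2311.15416.

\end{thebibliography}

\end{document}
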